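\documentclass[11pt]{amsart}

\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\vert #1\vert}
\newcommand{\set}[1]{\{ #1 \}}
\newcommand{\ovr}[1]{\overline{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{On Gilman's Characterization of Word Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gilman's theorem that the word hyperbolic groups are those with
context--free multiplication tables is given a short proof directly
from the thin triangle condition.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Several geometrically defined classes of groups can be recognized by
means of formal languages. Word hyperbolic groups are among them. Gilman
characterized them by their multiplication tables~\cite{G}, and his
characterization has since been taken as the definition of word
hyperbolic semigroups~\cite{DG}. Our purpose is to give it a simpler
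proof.

Let $\Sigma^*\to G$, $w\mapsto\ovr w$, be a choice of generators for a
group $G$, and let $\#$ be a letter outside $\Sigma$. A combing is a
subset of $\Sigma^*$ which maps onto $G$. Other terms are explained in
Section~\ref{defs}.

\begin{theorem}[Gilman]\label{main}
For any choice of generators $\Sigma^*\to G$ the following are
equivalent.
\begin{enumerate}
\item $G$ is word hyperbolic.
\item There is a regular combing $R\subset\Sigma^*$ whose multiplication
table
$$M=\set{u\#v\#w\mid u,v,w\in R,\ \ovr{uvw}=1}$$
is context--free.
\end{enumerate}
\end{theorem}

The harder implication, from (2) to (1), has two steps. The first
extracts from a grammar for $M$ a system of paths which form thin
triangles. Duncan and Gilman~\cite[Theorems 4.1 and 4.2]{DG} have already
made this step short, and we reproduce their argument in
Section~\ref{cf}. The difficulty lies in the second step, the passage
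from these paths to geodesics.

In~\cite{G} and~\cite{DG} the second step rests on a criterion for
hyperbolicity in terms of triangulations of cycles~\cite{Gc}, and through
it on the theorem that a subquadratic isoperimetric inequality implies
hyperbolicity. Masur and Schleimer~\cite[Section 3.4]{MS} derive from the
same source a statement for arbitrary graphs, now called the guessing
geodesics lemma. Bowditch~\cite[Proposition 3.1]{B} proves that lemma
directly, and inserting his proof into~\cite{DG} gives the simplest
earlier route to Theorem~\ref{main} that we know. He bounds the distance
from a given path to a geodesic logarithmically by repeated bisection,
and then makes the bound uniform by a second argument at a point of
maximal distance. The related proofs of
Hamenst\"adt~\cite[Proposition 3.5]{H} and of Hensel, Przytycki and
Webb~\cite[Section 4]{HPW} have the same two stages.

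We need neither stage. In Section~\ref{fans} a single fan of triangles
yields the linear inequality $2Ki\le (i+2)K+C$, and the uniform bound is
read off from it. This proof of the guessing geodesics lemma appears to
be new. Cutting a path into pieces which are long compared to a fixed
constant is a familiar device elsewhere, for instance in showing that
contracting geodesics are stable~\cite{A}.

For the implication from (1) to (2), Gilman quotes the regularity of the
language of geodesics and the comparison of geodesic triangles with
tripods, and then treats two shapes of triangle. In Section~\ref{hyp} we
keep the form of his grammar but dispense with tripods. One short
estimate shows both that the geodesics are regular and that their table
is context--free. Altogether we quote nothing from hyperbolic geometry,
and from language theory only the textbook facts in
Section~\ref{languages}.

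\section{Preliminaries}\label{defs}

\subsection{Generators and Paths}

A choice of generators is a surjective monoid homomorphism
$\Sigma^*\to G$, where $\Sigma$ is a finite alphabet whose letters come
in pairs $a,a\inv$ with mutually inverse images. Put $\ovr\#=1$, and write
$\abs w$ for the length of a word $w$.

A word $a_1\cdots a_n$ over $\Sigma\cup\set\#$ and a starting point
$g_0\in G$ determine a path with points $g_i=g_{i-1}\ovr{a_i}$. The word
is the label of the path, and the $i$th step is stationary if
$g_i=g_{i-1}$. A geodesic from $x$ to $y$ is a path from $x$ to $y$ of
least length, and $d(x,y)$ is that length. Thus $d$ is the
left--invariant metric on the vertices of the Cayley graph. We use the
same terms in any connected graph; points are always vertices.

\subsection{Triangles}

A triangle is formed by three paths, its sides, running from $x$ to $y$,
from $y$ to $z$, and from $z$ to $x$. It is $\delta$--thin if every point
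of each side is within $\delta$ of one of the other sides. $G$ is word
hyperbolic if for some $\delta$ all triangles with geodesic sides are
$\delta$--thin.

\subsection{Formal Languages}\label{languages}

We use the following facts, which may be found in~\cite{HU}.
\begin{itemize}
\item Call $s$ a continuation of $u$ in the language $R$ if $us\in R$. If
only finitely many sets of continuations occur as $u$ varies, then $R$ is
regular (Myhill--Nerode).
\item Products of regular languages are regular, and the intersection of
a context--free language with a regular one is context--free.
\item A context--free language which omits the empty word has a grammar
in Chomsky normal form. That is, the righthand side of each production is
two nonterminals or one terminal.
\end{itemize}

\section{Fans of Triangles}\label{fans}

Here is the form of the guessing geodesics lemma which we require.

\begin{theorem}\label{guess}
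Let $K\ge1$ and $C\ge0$ be integers. Suppose that to all points $x,y$ of
a connected graph there are assigned sets of points $P(x,y)=P(y,x)$ such
that
\begin{enumerate}
\item[(a)] $P(x,y)$ contains the points of some path from $x$ to $y$;
\item[(b)] for every $z$, each point of $P(x,y)$ is within $K$ of
$P(x,z)\cup P(z,y)$;
\item[(c)] if $d(x,y)\le 2K$, each point of $P(x,y)$ is within $C$ of
$x$.
\end{enumerate}
Then all geodesic triangles are $(17K+8C)$--thin.
\end{theorem}

Let $\gamma$ be a geodesic from $x$ to $y$. For any point $p$ define
$\pi(p)$ to be the point of $\gamma$ whose distance from $x$ is
$\min\set{d(x,p),d(x,y)}$. The map $\pi$ fixes the points of $\gamma$,
and by the triangle inequality it does not increase distances.

\begin{lemma}\label{fan}
If $p\in P(x,y)$, then $d(p,\pi(p))\le D$, where $D=8K+4C$.
\end{lemma}

\begin{proof}
Put $q_0=\pi(p)$. By (b) there is $e\in\set{x,y}$ with
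$d(p,P(q_0,e))\le K$. Walk along $\gamma$ from $q_0$ to $e$ in strides of
length $2K$, the last stride being possibly shorter or zero, and let
$q_0,q_1,\ldots,q_m=e$, $m\ge1$, be the points reached. Our fan consists
of the triples $q_i,q_{i+1},e$.

Take the greatest $i<m$ for which $d(p,P(q_i,e))\le(i+1)K$. Then
$$d(p,P(q_i,q_{i+1}))\le (i+2)K.$$
This is clear if $i+1=m$. Otherwise (b) puts $p$ within $(i+2)K$ of
$P(q_i,q_{i+1})$ or of $P(q_{i+1},e)$, and the choice of $i$ excludes the
latter. Since $\pi$ sends $p$ to $q_0$ and fixes $q_i$, condition (c) now
gives
$$2Ki=d(q_0,q_i)\le d(p,q_i)\le (i+2)K+C.$$
Hence $Ki\le 2K+C$. Both $d(q_0,q_i)$ and $d(p,q_i)$ are therefore at
most $4K+2C$, and $d(p,q_0)\le D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{guess}]
As $\pi$ fixes $x$ and $y$ and does not increase distances, it maps every
path from $x$ to $y$ onto $\gamma$. By (a) and Lemma~\ref{fan}, each of
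$\gamma$ and $P(x,y)$ lies within $D$ of the other. Suppose $\gamma$ is a
side of a geodesic triangle with third vertex $z$. A point of $\gamma$ is
within $D$ of $P(x,y)$, so within $D+K$ of $P(x,z)\cup P(z,y)$, and so
within $2D+K$ of another side.
\end{proof}

The usual statement assumes a bound in (c) only when $d(x,y)\le1$. That
makes no difference, as by (b) a bound $C$ for distances up to $n\ge 1$
gives the bound $C+K+1$ for distances up to $n+1$. Theorem~\ref{guess}
also recovers the fact that hyperbolicity is independent of the choice of
generators: form $P(x,y)$ from the geodesics between $x$ and $y$ for one
choice, rewritten letter by letter as paths for the other.

\section{From Hyperbolic to Context--Free}\label{hyp}

Suppose that geodesic triangles in $G$ are $\delta$--thin, with $\delta$
an integer. Let $R$ be the combing made up of all labels of geodesics, and
let $M$ be its multiplication table. We show that $R$ is regular and $M$
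is context--free.

The height of $g\in G$ is $h(g)=d(1,g)$. Call a path an \emph{arch} if
\begin{enumerate}
\item[(i)] its ends have the same height, and none of its points is
lower;
\item[(ii)] with its stationary steps deleted it is a concatenation of
three geodesics, possibly of length zero.
\end{enumerate}
Note that (ii) is inherited by subpaths.

\begin{lemma}\label{arch}
The ends of an arch are at most $k=12\delta+2$ apart.
\end{lemma}

\begin{proof}
Let the three geodesics join $p,y,z,q$ in that order, and put
$r=h(p)=h(q)$. As $d(p,q)\le 2r$, we may assume $r>3\delta$. Choose
geodesics from $1$ to each of $p,y,z,q$, and let $p'$ be the point of
height $r-3\delta-1$ on the first. Crossing the triangles $1py$, $1yz$,
$1zq$ in turn, we find a point $q'$ within $3\delta$ of $p'$ which lies
on the arch or on the geodesic from $1$ to $q$. It is too low to lie on
the arch. Since $h(q')\ge r-6\delta-1$,
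\[
d(p,q)\le d(p,p')+d(p',q')+d(q',q)\le(3\delta+1)+3\delta+(6\delta+1)=k.
\qedhere
\]
\end{proof}

The next lemma is well known, and the method is Cannon's~\cite{C}.
Lemma~\ref{arch} supplies all the geometry it needs.

\begin{lemma}\label{regular}
$R$ is regular.
\end{lemma}

\begin{proof}
Define the type of $u\in R$ to be
$\set{g\mid h(g)\le k+1,\ h(\ovr ug)<\abs u}$. There are finitely many
types, and words outside $R$ have no continuations. So it is enough to
show that nonempty words $u,u'\in R$ of the same type have the same
continuations.

If they do not, let $sa$, $a\in\Sigma$, be a shortest word which
continues just one of them. Say $u'sa\in R$ and $usa\notin R$. Then
$u's\in R$, and so $us\in R$. Choose $v\in R$ with $\ovr v=\ovr{usa}$. As
$\abs{us}-1\le\abs v\le\abs{us}$, we can write $v=v_1v_2$ with
$\abs{v_1}=\abs u-1$ and $\abs{v_2}\le\abs s+1$. Start the paths $usa$
and $v$ at $1$. Following $usa$ from its point after $\abs u-1$ steps to
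its end, and then going back along $v$ to $\ovr{v_1}$, we trace an arch.
By Lemma~\ref{arch} the element $g=\ovr u\inv\ovr{v_1}$ belongs to the
type of $u$, and hence to that of $u'$. But
$\ovr{u'sa}=\ovr{u'}g\,\ovr{v_2}$ then has height at most
$(\abs{u'}-1)+(\abs s+1)<\abs{u'sa}$, contrary to $u'sa\in R$.
\end{proof}

As in~\cite[Section 4]{G} we use a grammar whose productions are all the
short identities among short elements. Its terminals are the letters of
$\Sigma\cup\set\#$. For each $g$ with $h(g)\le k$ it has a nonterminal
$X_g$, to which we give the image $\ovr{X_g}=g$. The start symbol is
$X_1$, and $X_g\to\alpha$ is a production whenever $\alpha$ is a word of
length at most $3$ in terminals and nonterminals with $\ovr\alpha=g$.
Productions preserve images, so every word of the language $L$ generated
by this grammar has image $1$.

If $s$ labels an arch, then $X_{\ovr s}$ exists by Lemma~\ref{arch}. We
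claim that it derives $s$, and argue by induction on $\abs s$ using the
standard decomposition of Motzkin paths. If $\abs s\le1$, then
$X_{\ovr s}\to s$ is a production. If the arch returns to its initial
height before its last step, it splits into shorter arches with labels
$t,t'$, and we begin with $X_{\ovr s}\to X_{\ovr t}X_{\ovr{t'}}$.
Otherwise its first step $a$ goes up, its last step $b$ goes down, and
between them lies a shorter arch with some label $t$. In this case we
begin with $X_{\ovr s}\to aX_{\ovr t}\,b$. The claim follows.

Every word of $M$ labels an arch from $1$ to $1$. Thus $M\subset L$, and
$M=L\cap R\#R\#R$ is context--free.

\section{From Context--Free to Hyperbolic}\label{cf}

Now let $R$ be any combing, regular or not, whose multiplication table
$M$ is context--free. For each $g\in G$ pick a word $r_g\in R$ with image
$g$ and as short as possible. Let $c(x,y)$ be the path from $x$ to $y$
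with label $r_{x\inv y}$. The following lemma and its proof are due to
Duncan and Gilman~\cite{DG}, who streamlined~\cite[Section 5]{G}.

\begin{lemma}\label{thin}
There is an integer $K\ge 1$ such that all triangles with sides $c(x,y)$,
$c(y,z)$, $c(z,x)$ are $K$--thin.
\end{lemma}

\begin{proof}
Take a grammar for $M$ in Chomsky normal form. Choose $n\ge1$ so that
each nonterminal which derives a terminal word derives one of length at
most $n$. The labels of the three sides form a word $u\#v\#w\in M$, which
we regard as a path around the triangle. Fix a derivation tree for it.

Each node of the tree derives a subword $t$ of $u\#v\#w$. By changing the
tree below that node we can replace $t$ with a word $t_0$ of length at
most $n$ and remain in $M$. All words of $M$ have image $1$ and contain
$\#$ exactly twice. So $t$ and $t_0$ have the same image and the same
number of $\#$'s. In particular the ends of the subpath $t$ are at most
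$n$ apart. Further, if $t$ contains no $\#$, the replacement turns one of
$u,v,w$ into a word of $R$ with the same image, and minimality gives
$\abs t\le\abs{t_0}\le n$.

Let $p$ be a point on one side. If that side has length zero, $p$ lies on
the other sides too. Otherwise take a letter of that side with an end at
$p$, and climb the tree from it to the last node whose subword $t$
contains no $\#$. This node is not the root, and its sibling derives a
subword $t'$ which adjoins $t$ and contains a $\#$. One end of $t'$ is an
end of $t$, so it is within $n$ of $p$. The other end of $t'$ lies on a
different side and is at most $n$ further away. Thus $K=2n$ will do.
\end{proof}

Let $P(x,y)$ be the set of points on $c(x,y)$ or $c(y,x)$. Condition (a)
of Theorem~\ref{guess} is clear. Condition (b) is Lemma~\ref{thin}
applied to $x,y,z$ and to $y,x,z$. Condition (c) holds with $C$ the
greatest length of the finitely many words $r_g$ with $d(1,g)\le2K$.
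Hence $G$ is word hyperbolic, and Theorem~\ref{main} is proved.

\begin{thebibliography}{99}

\bibitem{A} Y. Algom-Kfir, \emph{Strongly contracting geodesics in Outer
Space}, Geom. Topol. \textbf{15} (2011), 2181--2233.

\bibitem{B} B. H. Bowditch, \emph{Uniform hyperbolicity of the curve
graphs}, Pacific J. Math. \textbf{269} (2014), 269--280.

\bibitem{C} J. W. Cannon, \emph{The combinatorial structure of cocompact
discrete hyperbolic groups}, Geom. Dedicata \textbf{16} (1984), 123--148.

\bibitem{DG} A. Duncan and R. H. Gilman, \emph{Word hyperbolic
semigroups}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004),
513--524; arXiv:math/0204353.

\bibitem{Gc} R. H. Gilman, \emph{The geometry of cycles in the Cayley
diagram of a group}, Contemp. Math. \textbf{169} (1994), 331--340;
arXiv:math/9311201.

\bibitem{G} R. H. Gilman, \emph{On the definition of word hyperbolic
groups}, Math. Z. \textbf{242} (2002), 529--541; arXiv:math/0010123.

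\bibitem{H} U. Hamenst\"adt, \emph{Geometry of the complex of curves and
of Teichm\"uller space}, Handbook of Teichm\"uller Theory, Vol. I,
European Math. Soc., 2007, 447--467; arXiv:math/0502256.

\bibitem{HPW} S. Hensel, P. Przytycki and R. C. H. Webb, \emph{$1$--slim
triangles and uniform hyperbolicity for arc graphs and curve graphs},
J. Eur. Math. Soc. \textbf{17} (2015), 755--762; arXiv:1301.5577.

\bibitem{HU} J. E. Hopcroft and J. D. Ullman, \emph{Introduction to
Automata Theory, Languages, and Computation}, Addison--Wesley, 1979.

\bibitem{MS} H. Masur and S. Schleimer, \emph{The geometry of the disk
complex}, J. Amer. Math. Soc. \textbf{26} (2013), 1--62; arXiv:1010.3174.

\end{thebibliography}

\end{document}
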